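\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A\arabic{assumption}}
\newcommand{\Th}{\mathcal T_h}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\JJ}{\mathcal J}
\newcommand{\RR}{\mathbb R}
\newcommand{\dv}{\nabla\cdot}

\title{Virtual element methods for elliptic problems\\ on arbitrary meshes and of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

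\begin{abstract}
We introduce an explicit stabilisation for conforming and nonconforming Virtual Element Methods (VEM) for convection-reaction-diffusion problems, built from boundary values at the two ends of the chords of an element.
With it, the conforming method is quasi-optimal on every polygonal mesh, and on every polyhedral mesh with triangulated faces: the error in the computable projections is bounded by the best approximation error plus a term of optimal order $(h/k)^r$, with a constant independent of the mesh and of the degree $k$.
For the nonconforming method, where some mesh condition is necessary, we obtain $H^1$- and $L^2$-error bounds optimal in both $h$ and $k$ on star-shaped elements with arbitrary faces and on arbitrary agglomerates of shape-regular simplices.
\end{abstract}

\section{Introduction}

The Virtual Element Method (VEM) of~\cite{Basics} carries finite elements over to polygonal and polyhedral meshes without ever evaluating its shape functions. Each local bilinear form has a \emph{consistency} term, built from polynomial projections, and a \emph{stabilising} term, which stands in for the energy that cannot be computed. A nonconforming variant appeared in~\cite{NC}, computable $L^2$-projections in~\cite{Equiv}, and general elliptic problems were treated in~\cite{General}. Cangiani, Manzini and Sutton~\cite{CMS} placed the two variants in one framework and proved optimal order $H^1$- and $L^2$-error bounds in two and three dimensions. They require uniformly star-shaped elements with boundedly many, uniformly star-shaped faces, all comparable in size with the element. Their constants depend on the degree $k$.

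Much later work has addressed these restrictions. Small edges and faces of star-shaped elements are admitted in~\cite{BLR,BS}. In three dimensions, \cite{BS} needs boundedly many, uniformly star-shaped faces and loses a logarithm; thin faces are treated in a discrete energy norm in~\cite{CCL}. Many small faces are allowed for the planar nonconforming method in~\cite{BMPP}, and for the related Hybrid High-Order method in~\cite{DY}, on elements made of boundedly many star-shaped pieces. For the lowest order methods, particular classes of anisotropic or non-star-shaped elements are covered in~\cite{CC1,CC2,Guo,Trim}. As for the degree, the stability constants proved for explicit stabilisations deteriorate with $k$ and pollute the $hp$-error bounds; see~\cite{hp} and the survey~\cite{Survey}.

Here we keep the degrees of freedom and the form of the consistency terms of~\cite{CMS}, and make a new choice of the stabilisation and of the auxiliary projector. For smooth coefficients, the resulting conforming method satisfies
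\begin{equation}\label{eq:intro}
 \|\nabla u-\Pi_{k-1}\nabla u_h\|_0\le C\Big(\inf_{v\in V_h}|u-v|_1+(h/k)^r\|u\|_{r+1}\Big),\qquad 1\le r\le k,
\end{equation}
on \emph{every} polygonal mesh, with $C$ depending only on the domain, the coefficients and $r$. Elements may be thin, non-convex or disconnected, and may have any number of edges of any size. As in C\'ea's lemma, their shape matters only through the approximation power of the space. The same holds on every polyhedral mesh whose faces are triangulated and carry polynomial traces. There is a matching $L^2$ bound, and a version for solutions of low regularity.

For the nonconforming method, and for the three-dimensional conforming method with virtual faces, the mesh enters the constant through a single trace constant. This is bounded independently of $k$ for star-shaped elements with arbitrary faces and for all agglomerates of shape-regular simplices. On such meshes we obtain the rates $(h/k)^r$ and $(h/k)^{r+1}$ for the nonconforming method in two and three dimensions and for the conforming method in two. To our knowledge, neither~\eqref{eq:intro} nor these pollution-free rates were available for an explicitly stabilised VEM.

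The framework of Section~\ref{sec:framework} does not ask the stabilisation to be equivalent to the energy. It must only be bounded by the energy and be strong enough to control smooth fluxes. Arguing in the discrete energy norm, without norm equivalence, is an idea of~\cite{CC1,CC2,DY}, and bounds in terms of the flux appear in~\cite{CKP}. The spaces and a polynomial approximation theorem on arbitrary partitions are given in Section~\ref{sec:spaces}, and the error bounds in Section~\ref{sec:error}. In Section~\ref{sec:forms} we construct the stabilisation and collect the results in Theorem~\ref{thm:main}. The closest antecedent of this stabilisation is the form of~\cite{Trim} for thin boundary quadrilaterals with $k=1$, which is weighted by the inverse length of horizontal segments. Section~\ref{sec:impl} describes the implementation and Section~\ref{sec:concl} concludes.

\section{The Continuous Problem}\label{sec:problem}

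Let $\Omega\subset\RR^d$, $d=2,3$, be a bounded Lipschitz polytope, let $f\in L^2(\Omega)$, and consider
\[
 -\dv(\kappa\nabla u)+\beta\cdot\nabla u+\gamma u=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\]
The functions $\kappa,\beta,\dv\beta,\gamma$ are bounded, $\kappa$ is symmetric with $\kappa\ge\kappa_*I$ for some $\kappa_*>0$, and $\mu:=\gamma-\frac12\dv\beta\ge0$. For pairs $U=(u_0,u_1)$ and $V=(v_0,v_1)$ in $L^2(\Omega)\times L^2(\Omega)^d$ put
\[
 \cA(U,V):=(\kappa u_1,v_1)+(\mu u_0,v_0)+\tfrac12\big[(\beta\cdot u_1,v_0)-(u_0,\beta\cdot v_1)\big].
\]
With $Dv:=(v,\nabla v)$, the solution $u\in H^1_0(\Omega)$ is determined by $\cA(Du,Dv)=(f,v)$ for all $v\in H^1_0(\Omega)$. Its \emph{flux} $\sigma:=\kappa\nabla u-\frac12\beta u$ satisfies $\dv\sigma=\mu u+\frac12\beta\cdot\nabla u-f$. Hence $\|\dv\sigma\|_0\le C\|f\|_0$ and
\begin{equation}\label{eq:flux}
 \cA(Du,V)=(f,v_0)+(\dv\sigma,v_0)+(\sigma,v_1)\qquad\text{for all pairs }V.
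\end{equation}

We use two consequences of the results of Costabel and McIntosh~\cite[Sections 3 and 4]{CM}.
\begin{itemize}
\item[(D1)] The divergence has a linear right inverse $B$ on $\Omega$ which is bounded both from $H^{-1}(\Omega)$ to $L^2(\Omega)^d$ and from $L^2(\Omega)$ to $H^1(\Omega)^d$.
\item[(D2)] If $K$ is star-shaped with respect to a ball of radius $\rho\operatorname{diam}K$, there is a right inverse $B_K$ on $K$ which maps polynomials of degree $j$ to fields of degree $j+1$, for every $j$, and satisfies $\|B_K\dv\xi\|_{0,K}\le C(\rho)\|\xi\|_{0,K}$.
\end{itemize}

\section{The Virtual Element Framework}\label{sec:framework}

Fix $k\ge1$. We write $\PP_j$ for the polynomials of degree at most $j$, with $\PP_{-1}=\{0\}$.

\begin{assumption}\label{A1} We are given the following.
\begin{itemize}
\item A finite family $\Th$ of disjoint elements whose closures cover $\overline\Omega$. An element $E\subset\Omega$ is the interior of a finite union of closed simplices. Its boundary is divided into finitely many flat polytopal interfaces $s$, each of which lies on $\partial\Omega$ or separates two elements.
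\item On each interface, an operator $v\mapsto\hat v$ on $L^2(s)$ which is either the identity or the orthogonal projection onto a space containing $\PP_{k-1}(s)$. For $v\in H^1(E)$ it is applied to the trace.
\item A space $X_h$ of piecewise $H^1$ functions $v$ for which $\hat v$ is single-valued on internal interfaces and vanishes on $\partial\Omega$. The space $\{\hat v:v\in X_h\}$ has finite dimension.
\end{itemize}
\end{assumption}

No regularity of the mesh is assumed. Let $h_E=\operatorname{diam}E$, $h=\max_Eh_E$, and
\[
 \delta_E:=h_E/k,\qquad \delta:=h/k,\qquad \|v\|_{\delta,E}^2:=|v|_{1,E}^2+\delta_E^{-2}\|v\|_{0,E}^2 .
\]
Let $\Pi_j$ be the elementwise $L^2$-projection onto $\PP_j$ and $\langle\cdot,\cdot\rangle_{\partial E}$ the $L^2(\partial E)$ product. We call $\hat v$ and $\Pi_{k-2}v$ the \emph{data} of $v$, and a quantity \emph{computable} if it is determined by them. The projected gradient $Gv:=\Pi_{k-1}\nabla v$ is computable, since
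\begin{equation}\label{eq:G}
 (Gv,q)_E=\langle q\cdot n,\hat v\rangle_{\partial E}-(\Pi_{k-2}v,\dv q)_E\qquad\forall q\in\PP_{k-1}^d .
\end{equation}

The usual stability assumption is replaced by the following.

\begin{assumption}\label{A2}
Each element has a seminorm $[\,\cdot\,]_E$ on boundary functions, induced by a symmetric bilinear form. There is $\Lambda\ge1$ such that, for all $E\in\Th$, $v\in H^1(E)$ and $\tau\in H^1(E)^d$,
\begin{align}
 [\hat v]_E&\le\Lambda\|v\|_{\delta,E},\label{eq:A2a}\\
 |\langle\tau\cdot n,\hat v\rangle_{\partial E}|&\le\Lambda\,\delta_E\|\tau\|_{\delta,E}\,[\hat v]_E,\label{eq:A2b}\\
 |\langle\tau\cdot n,v-\hat v\rangle_{\partial E}|&\le\Lambda\,\delta_E\|\tau\|_{\delta,E}\,|v|_{1,E}.\label{eq:A2c}
\end{align}
\end{assumption}

Unless stated otherwise, $C$ depends only on $\Omega$, the coefficients, $\Lambda$, and any Sobolev index that appears. It depends on the mesh and on $k$ in no other way.

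Define the computable seminorm $N_E$ on $H^1(E)$ by
\begin{equation}\label{eq:N}
 N_E(v)^2:=\|Gv\|_{0,E}^2+\delta_E^{-2}\|\Pi_{k-2}v\|_{0,E}^2+[\hat v]_E^2\le2\Lambda^2\|v\|_{\delta,E}^2 .
\end{equation}
By~\eqref{eq:A2b}, $[\hat v]_E=0$ forces $\hat v=0$, so $N_E$ is a norm on $\PP_k$. Let $R$ be the elementwise $N_E$-orthogonal projection onto $\PP_k$, let $N_E(\cdot,\cdot)$ be the bilinear form of $N_E$, and set
\[
 Pv:=Rv+\Pi_{k-2}(v-Rv),\qquad S(v,w):=\sum_{E\in\Th}N_E(v-Rv,w-Rw),\qquad D_hv:=(Pv,Gv).
\]
Thus $P$ is a computable projection onto $\PP_k$ with $\Pi_{k-2}P=\Pi_{k-2}$. The method is: find $u_h\in X_h$ such that
\begin{equation}\label{eq:vem}
 A_h(u_h,w):=\cA(D_hu_h,D_hw)+S(u_h,w)=(f,Pw)\qquad\forall w\in X_h .
\end{equation}

We measure discrete functions and errors by
\[
 \|w\|_h^2:=\|Gw\|_0^2+S(w,w),\qquad \EE(u,v):=\|u-Pv\|_0+\|\nabla u-Gv\|_0+S(v,v)^{1/2}.
\]
For $\tau\in H(\operatorname{div},\Omega)$ let $\CC(\tau,w):=(\dv\tau,Pw)+(\tau,Gw)$ be the defect in integration by parts, and put
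\[
 \FF(\tau):=\inf_{\substack{\zeta\in H^1(\Omega)^d\\ \dv\zeta=\dv\tau}}\big(\|\tau-\zeta\|_0+\eta_*(\zeta)\big),\qquad
 \eta_*(\zeta)^2:=\sum_{E\in\Th}\delta_E^2\min_{q\in\PP_{k-1}^d}\|\zeta-q\|_{\delta,E}^2 .
\]

\begin{lemma}\label{lem:cons}
Under Assumptions~\ref{A1} and~\ref{A2}, for all $\tau\in H(\operatorname{div},\Omega)$, $w\in X_h$ and $\psi\in H^1_0(\Omega)$,
\[
 |\CC(\tau,w)|\le C\,\FF(\tau)\big(S(w,w)^{1/2}+\|Gw-\nabla\psi\|_0\big).
\]
\end{lemma}
\begin{proof}
Let $\zeta\in H^1(\Omega)^d$ have the same divergence as $\tau$. Then $\CC(\tau,w)=\CC(\zeta,w)+(\tau-\zeta,Gw-\nabla\psi)$. The function $\hat w+\psi-\hat\psi$ is single-valued and vanishes on $\partial\Omega$, so
\[
 \CC(\zeta,w)=\sum_{E\in\Th}\Big[(\dv\zeta,Pw)_E+(\zeta,Gw)_E-\langle\zeta\cdot n,\hat w+\psi-\hat\psi\rangle_{\partial E}\Big].
\]
By~\eqref{eq:G} and Assumption~\ref{A1}, the bracket vanishes if $\zeta$ is replaced by any $q\in\PP_{k-1}^d$. We may therefore replace $\zeta$ by $\xi=\zeta-q$ on $E$. Write $p=Rw$, $z=w-p$ and $y=p-\psi$. Using $Pw=p+\Pi_{k-2}z$, $Gw=\nabla p+Gz$ and $(\dv\xi,p)_E+(\xi,\nabla p)_E=\langle\xi\cdot n,p\rangle_{\partial E}$, the bracket becomes
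\[
 (\dv\xi,\Pi_{k-2}z)_E+(\xi,Gz)_E-\langle\xi\cdot n,\hat z\rangle_{\partial E}+\langle\xi\cdot n,y-\hat y\rangle_{\partial E}.
\]
By~\eqref{eq:A2b} and~\eqref{eq:A2c}, its modulus is at most $C\delta_E\|\xi\|_{\delta,E}(N_E(z)+|y|_{1,E})$. Moreover $|y|_{1,E}\le\|Gw-\nabla\psi\|_{0,E}+N_E(z)$. Summing over $E$ and minimising over $q$ and $\zeta$ proves the lemma.
\end{proof}

\begin{theorem}[Existence and uniqueness]\label{thm:exist}
Under Assumptions~\ref{A1} and~\ref{A2},
\begin{equation}\label{eq:PF}
 \|Pw\|_0\le C\|w\|_h\qquad\forall w\in X_h .
\end{equation}
Problem~\eqref{eq:vem} has a solution, and its data are unique.
\end{theorem}
\begin{proof}
Take $\tau=B(Pw)$. Then $\FF(\tau)\le C\|\tau\|_1\le C\|Pw\|_0$ and $\|Pw\|_0^2=\CC(\tau,w)-(\tau,Gw)$. Lemma~\ref{lem:cons} with $\psi=0$ gives~\eqref{eq:PF}.

If $\|w\|_h=0$, then $w-Rw$ has zero data and $Rw=Pw=0$, so $w$ has zero data. Thus $\|\cdot\|_h$ is a norm on the finite-dimensional space of data, on which~\eqref{eq:vem} is posed. The claim follows from the coercivity $A_h(w,w)\ge\min(1,\kappa_*)\|w\|_h^2$.
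\end{proof}

\begin{theorem}[Abstract a priori error bound]\label{thm:abstract}
Under Assumptions~\ref{A1} and~\ref{A2},
\[
 \EE(u,u_h)\le C\Big(\inf_{v\in X_h}\EE(u,v)+\FF(\sigma)\Big).
\]
\end{theorem}
\begin{proof}
Subtracting~\eqref{eq:vem} from~\eqref{eq:flux} gives the error equation
\begin{equation}\label{eq:erroreq}
 \cA(Du-D_hu_h,D_hw)=\CC(\sigma,w)+S(u_h,w)\qquad\forall w\in X_h .
\end{equation}
For $v\in X_h$ and $w=u_h-v$, Lemma~\ref{lem:cons} and~\eqref{eq:PF} then yield
\[
 A_h(w,w)=\cA(Du-D_hv,D_hw)-\CC(\sigma,w)-S(v,w)\le C\big(\EE(u,v)+\FF(\sigma)\big)\|w\|_h .
\]
We conclude by coercivity and the inequality $\EE(u,u_h)\le\EE(u,v)+C\|w\|_h$.
\end{proof}

\section{The Virtual Element Spaces}\label{sec:spaces}

\subsection{The Local and Global Spaces}

Let $\Pi^s_j$ be the $L^2(s)$-projection onto $\PP_j(s)$. Three choices satisfy Assumption~\ref{A1}.
\begin{itemize}
\item[(C)] \emph{Conforming, with polynomial traces.} The interfaces are edges if $d=2$ and triangles if $d=3$. We take $\hat v=v$ and $X_h=\{v\in H^1_0(\Omega):v|_s\in\PP_k(s)\ \forall s\}$.
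\item[(N)] \emph{Nonconforming.} We take $\hat v=\Pi^s_{k-1}v$, and $X_h$ consists of all piecewise $H^1$ functions for which $\hat v$ is single-valued and zero on $\partial\Omega$. In particular $H^1_0(\Omega)\subset X_h$.
\item[(V)] \emph{Conforming, with virtual faces}, for $d=3$. We take $\hat v=\Pi^s_kv$ and $X_h=\{v\in H^1_0(\Omega):v|_s\in W(s)\ \forall s\}$, with $W(s)$ defined in Section~\ref{sec:faces}.
\end{itemize}
The settings of~\cite{CMS} are (C) for $d=2$, (N) and (V). For $d=3$, case (C) applies to any polyhedral mesh after triangulating its faces, as in~\cite{Guo} for $k=1$.

Let $V_h^E$ consist of the local functions of the chosen type which minimise $|\cdot|_{1,E}$ for given $\Pi_{k-2}v$ and given trace, or given $\hat v$ in case (N). Let $V_h\subset X_h$ be the corresponding global space. These are the original virtual element spaces~\cite{Basics,NC,Equiv}: they contain $\PP_k$ locally, and $\Delta v\in\PP_{k-2}$. Every $v\in X_h$ has a representative $v^\circ\in V_h$ with the same data, and
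\begin{equation}\label{eq:minimal}
 |v^\circ-q|_{1,E}\le|v-q|_{1,E}\qquad\forall q\in\PP_k .
\end{equation}
So~\eqref{eq:vem} is a problem in $V_h$. One may instead take representatives in the enhanced space of~\cite{CMS} generated by the projector $P$. There $P=\Pi_k$, and $\cA(D_h\cdot,D_h\cdot)$ is exactly the consistency term of~\cite{CMS}.

\subsection{The Face Spaces for $d=3$}\label{sec:faces}

In case (V) the faces are polygons which meet along whole edges. Let $P_s$ be a projection onto $\PP_k(s)$ which depends only on $v|_{\partial s}$ and $\Pi^s_{k-2}v$, and satisfies $\Pi^s_{k-2}P_s=\Pi^s_{k-2}$. The space $W(s)$ consists of the $v\in H^1(s)$ which have degree at most $k$ on each edge and satisfy $\Delta_sv\in\PP_k(s)$ and $\Pi^s_kv=P_sv$. It contains $\PP_k(s)$, and its members are parametrised by $v|_{\partial s}$ and $\Pi_{k-2}^sv$~\cite{Equiv,CMS}.

For a convex face we make a choice that is insensitive to its aspect ratio. Let $x_s$ be the centroid, $\nu$ the outer normal to $\partial s$ in the plane of $s$, and
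\[
 b_s(v)^2:=\|\Pi^s_{k-2}v\|_{0,s}^2+\int_{\partial s}v^2\,(x-x_s)\cdot\nu .
\]
Let $R_s$ be the $b_s$-orthogonal projection onto $\PP_k(s)$ and $P_sv:=R_sv+\Pi^s_{k-2}(v-R_sv)$.

\begin{lemma}\label{lem:face}
For convex $s$, $\|P_sv\|_{0,s}\le C(k)\big(\|\Pi^s_{k-2}v\|_{0,s}+|s|^{1/2}\|v\|_{L^\infty(\partial s)}\big)$.
\end{lemma}
\begin{proof}
Since $\int_{\partial s}(x-x_s)\cdot\nu=2|s|$, it suffices to show $\|p\|_{0,s}\le C(k)b_s(p)$ for $p\in\PP_k(s)$. This inequality is affine invariant. By convexity we may therefore assume that $s$ lies between two discs centred at $x_s$ whose radii are absolute constants. Then $\|p\|_{0,\partial s}\le Cb_s(p)$, and polynomial inverse inequalities give
\[
 |p|_{1,s}^2=\int_{\partial s}p\,\partial_\nu p-(\Pi^s_{k-2}p,\Delta_sp)_s\le C(k)\,b_s(p)\,|p|_{1,s}.
\]
The Friedrichs inequality $\|p\|_{0,s}\le C(|p|_{1,s}+\|p\|_{0,\partial s})$ completes the proof.
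\end{proof}

\subsection{Approximation Properties}

The Bramble--Hilbert lemma does not hold uniformly on arbitrary elements, but its sum over a partition does. We prove this through a pointwise bound by a maximal function, in the spirit of~\cite{BH}, keeping track of the degree.

\begin{theorem}[Approximation using polynomials]\label{thm:poly}
Let $m\ge1$ and $j\ge m-1$ be integers, and let $\{K\}$ be a finite family of disjoint bounded open sets with diameters $h_K$. If $v\in H^m_{\rm loc}(\RR^d)$ and $\nabla^mv\in L^2(\RR^d)$, there are $q_K\in\PP_j$ with
\[
 \sum_K\sum_{i=0}^m\Big(\frac{h_K}{j+1}\Big)^{2(i-m)}|v-q_K|_{i,K}^2\le C(m,d)\,|v|_{m,\RR^d}^2 .
\]
\end{theorem}
\begin{proof}
Let $M$ be the Hardy--Littlewood maximal operator. It is bounded on $L^2$, and it dominates convolution with the $L^1$-normalised dilates of any kernel that has an integrable, radially decreasing majorant~\cite[Chapters I and III]{Stein}. As the sets are disjoint, it suffices to find $q_K$ with
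\begin{equation}\label{eq:pointwise}
 |\nabla^i(v-q_K)|\le C\Big(\frac{h_K}{j+1}\Big)^{m-i}M(\nabla^mv)\quad\text{a.e. in }K,\qquad 0\le i\le m .
\end{equation}
By scaling, let $h_K=1$ and $K\subset B_1$, where $B_t$ is the ball of radius $t$ about the origin. Put $a=\|\nabla^mv\|_{L^1(B_3)}$, so that $a\le CM(\nabla^mv)$ on $B_1$. Choose $T\in\PP_{m-1}$ with $\|v-T\|_{W^{m,1}(B_3)}\le Ca$. Let $g=\chi(v-T)$, for a fixed $\chi\in C_c^\infty(B_3)$ equal to $1$ on $B_2$. Then $\|g\|_{W^{m,1}}\le Ca$. Treating radii below and above $1$ separately shows that $M(\nabla^mg)\le CM(\nabla^mv)$ on $B_1$.

Fix a real Schwartz function $\phi$ with integral $1$ whose Fourier transform is supported in $B_1$ and constant near $0$. All its moments of positive order vanish. Let $\lambda=(j+1)/(2e)$, $\phi_\lambda=\lambda^d\phi(\lambda\,\cdot)$ and $g_\lambda=\phi_\lambda*g$. For $i<m$, Taylor's formula gives, almost everywhere,
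\[
 |\nabla^i(g-g_\lambda)(x)|\le C\int_0^1\!\!\int_{\RR^d}|\phi_\lambda(y)|\,|y|^{m-i}|\nabla^mg(x-ty)|\,dy\,dt\le C\lambda^{i-m}M(\nabla^mg)(x).
\]
The final bound also holds for $i=m$, by the triangle inequality.

Next, $g_\lambda(x)=\int_{|\xi|\le\lambda}\alpha(\xi)e^{\mathrm ix\cdot\xi}d\xi$ with $|\alpha|\le C\|g\|_{L^1}\le Ca$. Let $T'$ be its Taylor polynomial of degree $j$ at the origin. Since $n!\ge(n/e)^n$, on $B_1$ we have
\[
 |\nabla^i(g_\lambda-T')|\le Ca\,\frac{\lambda^{d+j+1}}{(j+1-i)!}\le Ca\,(j+1)^{d+i}\,2^{-j}\le Ca\,(j+1)^{i-m}.
\]
Thus $q_K=T+T'$ satisfies~\eqref{eq:pointwise}.
\end{proof}

The approximation power of the discrete space is measured by
\[
 d_h(u):=\inf_{v\in X_h\cap H^1_0(\Omega)}|u-v|_1,\qquad
 \omega_h:=\sup_{0\ne\psi\in H^2(\Omega)\cap H^1_0(\Omega)}\frac{d_h(\psi)}{\|\psi\|_2}.
\]
In the conforming cases $d_h(u)\le\inf_{v\in V_h}|u-v|_1$. In case (N), $d_h=0$ and $\omega_h=0$. The next assumption is \emph{not} needed for~\eqref{eq:intro}. It serves to estimate $d_h$, and to bound $\Lambda$ in cases (N) and (V).

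\begin{assumption}\label{A3}
There is $\rho>0$ with the following property. Each element $E$ contains finitely many disjoint polytopes $K$, each star-shaped with respect to a ball of radius $\rho h_K$, and each interface $s$ of $E$ is assigned to one of them with $s\subset\partial K$.
\end{assumption}

This covers star-shaped elements with arbitrary faces, by taking $K=E$. It also covers arbitrary unions of simplices from a shape-regular mesh, with facets as interfaces, by taking the simplices next to $\partial E$.

Each such $K$ is the image of a ball under a bi-Lipschitz map of $\RR^d$ with constants depending only on $\rho$, cf.~\cite[Section 2]{BS}. If $x_K$ is the centre of the ball in Assumption~\ref{A3}, then $(x-x_K)\cdot n\ge\rho h_K$ on $\partial K$. The divergence theorem applied to $(x-x_K)v^2$ gives
\begin{equation}\label{eq:trace}
 \delta_K\|v\|_{0,\partial K}^2\le\frac{d+1}{\rho}\big(\|v\|_{0,K}^2+\delta_K^2|v|_{1,K}^2\big),\qquad\delta_K:=h_K/k .
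\end{equation}

\begin{theorem}[Approximation using virtual element functions]\label{thm:virt}
In case (C) with $d=2$, under Assumption~\ref{A3}, every $u\in H^{r+1}(\Omega)\cap H^1_0(\Omega)$ with $1\le r\le k$ satisfies $d_h(u)\le C(\Omega,\rho,r)\,\delta^r\|u\|_{r+1}$.
\end{theorem}
\begin{proof}
For $\varphi\in H^1(s)$ let $I_s\varphi\in\PP_k(s)$ have the same end values as $\varphi$ and derivative $\Pi^s_{k-1}\varphi'$. Then $|\varphi-I_s\varphi|_{1,s}\le|\varphi|_{1,s}$ and $\|\varphi-I_s\varphi\|_{0,s}\le C(|s|/k)|\varphi|_{1,s}$~\cite[Section 3.3]{Schwab}.

Define $g_K\in H^1(\partial K)$ as $u-I_su$ on the edges assigned to $K$ and as zero elsewhere. On a disc, Fourier series show that the harmonic extension of a boundary function $g$ has energy at most $\|g\|_0|g|_1$. Transporting this to $K$, we extend $g_K$ so that, for every $q\in\PP_k$,
\[
 |g_K|_{1,K}^2\le C\|g_K\|_{0,\partial K}|g_K|_{1,\partial K}\le C\delta_K\|\nabla(u-q)\|_{0,\partial K}^2\le C\big(|u-q|_{1,K}^2+\delta_K^2|u-q|_{2,K}^2\big).
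\]
Here we used $I_sq=q$ and~\eqref{eq:trace}. With $g_K=0$ outside $K$, the function $u-\sum_Kg_K$ is in $H^1(E)$ for each $E$ and has trace $I_su$ on every edge. It therefore lies in $X_h$. Minimise over $q$ and sum over $K$. Theorem~\ref{thm:poly}, applied to a Stein extension of $u$~\cite[Chapter VI]{Stein}, bounds the resulting right-hand side by $C\delta^{2r}\|u\|_{r+1}^2$ for integer $r$. This last bound holds on all of $H^{r+1}(\Omega)$, so it extends to real $r$ by interpolation.
\end{proof}

\section{Error Analysis}\label{sec:error}

Throughout this section only Assumptions~\ref{A1} and~\ref{A2} are in force. We first show that $R$ is quasi-optimal.

\begin{lemma}\label{lem:R}
For all $v\in H^1(E)$,
\begin{gather}
 \|v\|_{\delta,E}\le C\big(N_E(v)+|v|_{1,E}\big),\label{eq:control}\\
 N_E(v-Rv)+\|v-Rv\|_{\delta,E}\le C\min_{q\in\PP_k}\|v-q\|_{\delta,E}.\label{eq:R}
\end{gather}
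\end{lemma}
\begin{proof}
Let $\tau$ be the gradient of the Newton potential of $v$ extended by zero, so that $\dv\tau=v$ in $E$ and $|\tau|_{1,\RR^d}=\|v\|_{0,E}$. Theorem~\ref{thm:poly}, with $m=1$ and $j=k-1$, gives $q\in\PP_{k-1}^d$ such that $\xi=\tau-q$ satisfies $\|\xi\|_{\delta,E}\le C\|v\|_{0,E}$. Hence also $\|\dv q\|_{0,E}\le C\|v\|_{0,E}$. By~\eqref{eq:A2b} and~\eqref{eq:A2c},
\[
 \|v\|_{0,E}^2=(\Pi_{k-2}v,\dv q)_E+\langle\xi\cdot n,v\rangle_{\partial E}-(\xi,\nabla v)_E\le C\delta_E\big(N_E(v)+|v|_{1,E}\big)\|v\|_{0,E}.
\]
This proves~\eqref{eq:control}. For $p\in\PP_k$ we have $Gp=\nabla p$, so $\|p\|_{\delta,E}\le CN_E(p)$. By~\eqref{eq:N}, $R$ is therefore bounded in $\|\cdot\|_{\delta,E}$. Since it reproduces $\PP_k$, \eqref{eq:R} follows.
\end{proof}

\begin{lemma}\label{lem:rates}
Let $0<r\le k$. For $u\in H^{r+1}(\Omega)\cap H^1_0(\Omega)$ and $\tau\in H^r(\Omega)^d\cap H(\operatorname{div},\Omega)$,
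\[
 \inf_{v\in X_h}\EE(u,v)\le C\big(d_h(u)+\delta^r\|u\|_{r+1}\big),\qquad
 \FF(\tau)\le C\delta^r\big(\|\tau\|_r+\|\dv\tau\|_0\big).
\]
\end{lemma}
\begin{proof}
Define the seminorm $\eta$ by $\eta(v)^2=\sum_E\min_{q\in\PP_k}\|v-q\|_{\delta,E}^2$. Theorem~\ref{thm:poly}, Stein extension and interpolation between integer orders give
\[
 \eta(v)\le C\delta^t\|v\|_{t+1}\quad(0\le t\le k),\qquad \eta_*(\zeta)\le C\delta^t\|\zeta\|_t\quad(1\le t\le k).
\]
Let $v\in X_h\cap H^1_0(\Omega)$. We have $\|\nabla v-Gv\|_0\le\eta(v)$ and $v-Pv=(I-\Pi_{k-2})(v-Rv)$, so~\eqref{eq:R} gives $\EE(v,v)\le C\eta(v)$. Hence
\[
 \EE(u,v)\le C\big(|u-v|_1+\eta(v-u)+\eta(u)\big)\le C\big(|u-v|_1+\delta^r\|u\|_{r+1}\big).
\]

For $r\ge1$, the second claim follows from $\FF(\tau)\le\eta_*(\tau)$. For $r<1$, real interpolation provides $\tau_1\in H^1(\Omega)^d$ with $\|\tau-\tau_1\|_0+\delta\|\tau_1\|_1\le C\delta^r\|\tau\|_r$. The field $\zeta=\tau_1+B\dv(\tau-\tau_1)$ has the same divergence as $\tau$. By (D1), $\|\tau-\zeta\|_0\le C\|\tau-\tau_1\|_0$ and $\eta_*(\zeta)\le C\delta(\|\tau_1\|_1+\|\dv\tau\|_0)$, which suffices.
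\end{proof}

\begin{theorem}[$H^1$ error bound]\label{thm:H1}
Let $0<r\le k$ and suppose that $\mathcal N_r:=\|u\|_{r+1}+\|\sigma\|_r+\|f\|_0$ is finite. Then
\[
 \|u-Pu_h\|_0+\|\nabla u-Gu_h\|_0+S(u_h,u_h)^{1/2}\le C\big(d_h(u)+(h/k)^r\mathcal N_r\big).
\]
\end{theorem}
\begin{proof}
Combine Theorem~\ref{thm:abstract} and Lemma~\ref{lem:rates}.
\end{proof}

If $r\ge1$ and $\kappa,\beta\in W^{\lceil r\rceil,\infty}(\Omega)$, then $\mathcal N_r\le C\|u\|_{r+1}$.

\begin{theorem}[$L^2$ error bound]\label{thm:L2}
Suppose in addition that $\Omega$ is convex and that $\kappa$ and $\beta$ are Lipschitz. Then
\[
 \|u-Pu_h\|_0\le C\,(\omega_h+h/k)\big(d_h(u)+(h/k)^r\mathcal N_r\big).
\]
\end{theorem}
\begin{proof}
Let $e=u-Pu_h$, and let $\psi\in H^1_0(\Omega)$ solve $\cA(Dv,D\psi)=(e,v)$ for all $v\in H^1_0(\Omega)$. Put $\sigma^*=\kappa\nabla\psi+\frac12\beta\psi$. Elliptic regularity on convex domains~\cite[Theorem 3.2.1.2]{Grisvard} gives $\|\psi\|_2+\|\sigma^*\|_1\le C\|e\|_0$. As in~\eqref{eq:flux}, we have $\cA(D_hu_h,D\psi)=(e,Pu_h)+\CC(\sigma^*,u_h)$. For any $w\in X_h$, the error equation~\eqref{eq:erroreq} therefore gives
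\begin{align*}
 \|e\|_0^2&=\cA(Du-D_hu_h,D\psi)+\CC(\sigma^*,u_h)\\
 &=\cA(Du-D_hu_h,D\psi-D_hw)+S(u_h,w)+\CC(\sigma,w)+\CC(\sigma^*,u_h).
\end{align*}
Apply Lemma~\ref{lem:cons} to the last two terms, with comparison functions $\psi$ and $u$ respectively. This yields
\begin{equation}\label{eq:duality}
 \|e\|_0^2\le C\big(\EE(u,u_h)+\FF(\sigma)\big)\Big(\inf_{w\in X_h}\EE(\psi,w)+\FF(\sigma^*)\Big).
\end{equation}
By Lemma~\ref{lem:rates} with $r=1$, the second factor is at most $C(\omega_h+\delta)\|e\|_0$. The first is bounded by Theorem~\ref{thm:H1} and Lemma~\ref{lem:rates}.
\end{proof}

\section{The Bilinear Forms}\label{sec:forms}

We now construct a seminorm satisfying Assumption~\ref{A2}. Almost every line parallel to the $i$-th coordinate axis meets $E$ in finitely many open intervals, the \emph{chords}. For a function $z$ on $\partial E$, write $z^-$ and $z^+$ for its values at the lower and upper end of a chord. Let $\int_{\JJ_i}$ denote summation over the chords of a line, followed by integration over the other $d-1$ coordinates. Then
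\begin{equation}\label{eq:slice}
 \int_{\JJ_i}(z^+-z^-)=\int_{\partial E}z\,n_i,\qquad \int_{\JJ_i}(z^++z^-)=\int_{\partial E}z\,|n_i| .
\end{equation}

Projected traces may jump between neighbouring interfaces, so we lengthen each chord by an amount $\epsilon_s$ at an end lying on $s$. In case (C) we take $\epsilon_s=0$ and set $\theta=0$. In cases (N) and (V) we choose, for each element, numbers $\epsilon_s\in(0,\delta_E]$. We then let $\theta$ be a constant such that, for all $E$ and $v\in H^1(E)$,
\begin{equation}\label{eq:theta}
 \sum_{s\subset\partial E}\epsilon_s\|v\|_{0,s}^2\le\theta\,\delta_E^2\|v\|_{\delta,E}^2,\qquad
 \sum_{s\subset\partial E}\epsilon_s^{-1}\|v-\hat v\|_{0,s}^2\le\theta\,|v|_{1,E}^2 .
\end{equation}

\begin{definition}\label{def:chord}
For a chord of length $L$ let $\ell=L+\epsilon^-+\epsilon^+$. The \emph{chord seminorm} is given by
\[
 [z]_E^2:=\sum_{i=1}^d\int_{\JJ_i}Q(z),\qquad
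 Q(z):=\frac{(z^+-z^-)^2}{\ell}+\frac{\min(\ell,\delta_E)}{\delta_E^2}\big((z^+)^2+(z^-)^2\big).
\]
\end{definition}

\begin{proposition}\label{prop:chord}
The chord seminorm satisfies Assumption~\ref{A2} with $\Lambda=7(1+\theta)$. In case (C) one may take $\Lambda=4$, for every element and every $k$.
\end{proposition}
\begin{proof}
The proof rests on two one-dimensional inequalities. The first is
\begin{equation}\label{eq:1Da}
 |y^+z^+-y^-z^-|\le\delta_E\,Q(y)^{1/2}Q(z)^{1/2}.
\end{equation}
If $\ell\ge\delta_E$, this is the Cauchy--Schwarz inequality applied to the second term of $Q$. If $\ell<\delta_E$, it is the Cauchy--Schwarz inequality applied to
\[
 y^+z^+-y^-z^-=\delta_E\Big(\frac{y^+-y^-}{\sqrt\ell}\cdot\frac{\sqrt\ell\,z^+}{\delta_E}+\frac{\sqrt\ell\,y^-}{\delta_E}\cdot\frac{z^+-z^-}{\sqrt\ell}\Big).
\]
The second states that, for a chord $J$ and $\varphi\in H^1(J)$,
\begin{equation}\label{eq:1Db}
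 Q(\varphi)\le5\|\varphi'\|_{0,J}^2+5\delta_E^{-2}\big(\|\varphi\|_{0,J}^2+\epsilon^-(\varphi^-)^2+\epsilon^+(\varphi^+)^2\big).
\end{equation}
To see this, extend $\varphi$ by its end values to the lengthened chord, and take norms on that interval. With $t=\min(\ell,\delta_E)$ we have $(\varphi^+-\varphi^-)^2\le\ell\|\varphi'\|_0^2$ and $t(\varphi^\pm)^2\le2\|\varphi\|_0^2+2t^2\|\varphi'\|_0^2$. These give~\eqref{eq:1Db}.

A function $v\in H^1(E)$ is in $H^1$ on almost every chord, with end values given by its trace. Integrating~\eqref{eq:1Db} and using~\eqref{eq:slice} and~\eqref{eq:theta}, we get
\begin{equation}\label{eq:upper}
 \int_{\JJ_i}Q(v)\le5(1+\theta)\|v\|_{\delta,E}^2 .
\end{equation}
Together with~\eqref{eq:slice} and~\eqref{eq:1Da}, this proves~\eqref{eq:A2b}:
\[
 |\langle\tau\cdot n,z\rangle_{\partial E}|=\Big|\sum_{i=1}^d\int_{\JJ_i}(\tau_i^+z^+-\tau_i^-z^-)\Big|\le\sqrt{5(1+\theta)}\;\delta_E\|\tau\|_{\delta,E}\,[z]_E .
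\]
In case (C), \eqref{eq:A2a} holds with constant $\sqrt{5d}<4$ by~\eqref{eq:upper}, and~\eqref{eq:A2c} is trivial.

In the other cases $\epsilon^\pm\le\min(\ell,\delta_E)$, so $Q(z)\le3\sum_\pm(z^\pm)^2/\epsilon^\pm$ and
\begin{equation}\label{eq:crude}
 [z]_E^2\le3d\sum_{s\subset\partial E}\epsilon_s^{-1}\|z\|_{0,s}^2 .
\end{equation}
Hence $[\hat v]_E\le[v]_E+[v-\hat v]_E\le\big(\sqrt{5d(1+\theta)}+\sqrt{3d\theta}\,\big)\|v\|_{\delta,E}$, which gives~\eqref{eq:A2a}. Finally, \eqref{eq:A2c} holds with constant $\theta$ by the Cauchy--Schwarz inequality and~\eqref{eq:theta}.
\end{proof}

\begin{lemma}\label{lem:theta}
Under Assumption~\ref{A3}, in cases (N) and (V), take $\epsilon_s=\delta_K$ when $s$ is assigned to $K$. Then~\eqref{eq:theta} holds with $\theta$ depending only on $\rho$.
\end{lemma}
\begin{proof}
The first inequality follows by summing~\eqref{eq:trace} over $K\subset E$. For the second, use the bi-Lipschitz map to extend $v|_K$ to $\RR^d$ with $H^1$-seminorm at most $C(\rho)|v|_{1,K}$. Theorem~\ref{thm:poly}, with $m=1$ and $j=k-1$, and~\eqref{eq:trace} give $q\in\PP_{k-1}$ with $\delta_K^{-1}\|v-q\|_{0,\partial K}^2\le C(\rho)|v|_{1,K}^2$. Since $\|v-\hat v\|_{0,s}\le\|v-q\|_{0,s}$, summing over $K$ completes the proof.
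\end{proof}

\subsection{Convergence of the Resulting Methods}

\begin{theorem}\label{thm:main}
Let $u_h$ solve~\eqref{eq:vem} with the chord seminorm, and let $\mathcal N_r<\infty$ for some $0<r\le k$. The $L^2$ bounds below are under the additional hypotheses of Theorem~\ref{thm:L2}.
\begin{enumerate}
\item[(a)] In case (C), for $d=2,3$, Theorems~\ref{thm:H1} and~\ref{thm:L2} hold on every mesh and for every $k$, with $C$ depending only on $\Omega$, the coefficients and $r$. In cases (N) and (V), $C$ depends also on $\theta$.
\item[(b)] Let Assumption~\ref{A3} hold. In case (N), with $\epsilon_s$ as in Lemma~\ref{lem:theta}, and in case (C) with $d=2$ and $r\ge1$,
\[
 \EE(u,u_h)\le C(h/k)^r\mathcal N_r,\qquad\|u-Pu_h\|_0\le C(h/k)^{r+1}\mathcal N_r,
\]
where $C$ depends only on $\Omega$, the coefficients, $r$ and $\rho$.
\item[(c)] In case (C), let $r$ be an integer and let $\Th$ have a conforming simplicial refinement in which every interface is a facet. Suppose its angles are bounded away from $\pi$ if $d=2$, or that it is shape-regular if $d=3$. Then, with $C$ depending also on that bound,
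\begin{equation}\label{eq:hrates}
 \EE(u,u_h)\le Ch^r\mathcal N_r,\qquad\|u-Pu_h\|_0\le Ch^{r+1}\mathcal N_r .
\end{equation}
\item[(d)] In case (V), let $r$ be an integer and let each element be star-shaped with respect to a ball of radius $\rho h_E$. Let the faces be convex, but arbitrary in number, size and aspect ratio. With $P_s$ as in Lemma~\ref{lem:face} and $\epsilon_s=\delta_E$, the bounds~\eqref{eq:hrates} hold with $C$ depending only on $\Omega$, the coefficients, $k$ and $\rho$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) follows from Proposition~\ref{prop:chord}. Part (b) then follows from Lemma~\ref{lem:theta} and Theorem~\ref{thm:virt}. In (c), $X_h$ contains the Lagrange elements of degree $r$ on the refinement. The interpolation estimates for these elements, which for $d=2$ need only the maximum angle condition~\cite{BA,Jamet}, give $d_h(u)\le Ch^r|u|_{r+1}$ and $\omega_h\le Ch$.

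For (d), Lemma~\ref{lem:theta} bounds $\theta$. Choose $v\in X_h$ equal on each edge to the Lagrange interpolant of $u$ at $k+1$ equally spaced nodes, and with the same moments as $u$ up to order $k-2$ on faces and elements. On $E$, the Sobolev and Bramble--Hilbert inequalities for star-shaped sets~\cite[Section 2]{BS} give $q\in\PP_k$ with
\[
 h_E^{1/2}m_E+\|u-q\|_{\delta,E}\le Ch_E^r|u|_{r+1,E},\qquad m_E:=\|u-q\|_{L^\infty(E)}.
\]
The function $z=v-q$ interpolates $u-q$. Hence $\|\Pi_{k-2}z\|_{0,E}\le|E|^{1/2}m_E$, and Lemma~\ref{lem:face} gives $\|\hat z\|_{0,s}\le C|s|^{1/2}m_E$. By~\eqref{eq:trace}, $|\partial E|\le Ch_E^2$. Using~\eqref{eq:G} with polynomial inverse inequalities, and then~\eqref{eq:crude}, we find
\[
 N_E(z)\le C\big(h_E^{-1/2}\|\hat z\|_{0,\partial E}+h_E^{-1}\|\Pi_{k-2}z\|_{0,E}\big)\le Ch_E^{1/2}m_E .
\]
Both $\|Gv-\nabla q\|_{0,E}$ and $N_E(v-Rv)$ are at most $N_E(z)$. By~\eqref{eq:control} applied to $Rz$, also $\|Pv-q\|_{0,E}\le C\delta_EN_E(z)$. Therefore $\EE(u,v)\le Ch^r|u|_{r+1}$. Theorem~\ref{thm:abstract} and Lemma~\ref{lem:rates} give the first bound. The second follows from~\eqref{eq:duality}, using the same construction for $\psi$ with $r=1$.
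\end{proof}

\begin{remark}[Necessity of the mesh-dependent quantities]\label{rem:sharp}
On triangles with $k=1$ we have $S=0$, and cases (C) and (N) are the Courant and Crouzeix--Raviart methods. For a Poisson problem with polynomial solution, each of these fails to converge in energy on certain triangulations with $h\to0$~\cite{Osw1,Osw2}. Hence $d_h(u)$ cannot be dropped in case (C), and the constant cannot be independent of the mesh in case (N).
\end{remark}

\subsection{The Error in the Virtual Function}

The bounds above concern the projections that the method computes. To control the virtual function $u_h\in V_h$ itself, as in~\cite{CMS}, we add a second stabilising term. Let $|\cdot|_{1,h}$ be the broken $H^1$-seminorm.

\begin{proposition}\label{prop:true}
Let $S^+_E$ be a symmetric positive semidefinite form on $V_h^E$ such that, for constants $c_0,c_1>0$,
\begin{equation}\label{eq:plus}
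 c_0|z|_{1,E}^2\le N_E(z)^2+S_E^+(z,z),\qquad S^+_E(z,z)\le c_1|z|_{1,E}^2\qquad\text{if }z\in V_h^E,\ Rz=0 .
\end{equation}
Add $\sum_ES^+_E(v-Rv,w-Rw)$ to $S(v,w)$ and solve~\eqref{eq:vem} in $V_h$. Then the bounds of Theorems~\ref{thm:H1} and~\ref{thm:L2}, and of Theorem~\ref{thm:main}(a)--(c), hold also for $|u-u_h|_{1,h}$ and $\|u-u_h\|_0$ respectively, with constants depending also on $c_0$ and $c_1$.

In case (C), if $E$ is star-shaped with respect to a ball of radius $\rho h_E$, the computable form
\[
 S^+_E(z,z)=\int_{\partial E}\int_{\partial E}\frac{|z(x)-z(y)|^2}{|x-y|^d}
\]
satisfies~\eqref{eq:plus} with $c_0$ and $c_1$ depending only on $\rho$.
\end{proposition}
\begin{proof}
Enlarging $S$ preserves Lemma~\ref{lem:cons}. For $v\in X_h$, \eqref{eq:minimal} and~\eqref{eq:R} show that the new term evaluated at $v^\circ$ is at most $C\eta(v)^2$. So Lemma~\ref{lem:rates} is preserved, and with it the proofs of the error bounds. For $z=u_h-Ru_h$, \eqref{eq:plus} and~\eqref{eq:control} give $\sum_E\|z\|_{\delta,E}^2\le CS(u_h,u_h)$. It remains to note that $\nabla u_h-Gu_h=(I-\Pi_{k-1})\nabla z$ and $u_h-Pu_h=(I-\Pi_{k-2})z$.

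For the last claim, the bound by $c_1$ is the trace theorem, whose constants depend only on $\rho$~\cite[Section 2]{BS}. Write $z=z_1+z_0$, with $z_1$ harmonic and $z_0\in H^1_0(E)$. The inverse trace theorem gives $|z_1|_{1,E}^2\le CS^+_E(z,z)$. Since $\Delta z_0\in\PP_{k-2}$, (D2) shows that $q=B_E\Delta z_0$ lies in $\PP_{k-1}^d$, with $\|q\|_{0,E}\le C|z_0|_{1,E}$. Then $|z_0|_{1,E}^2=(q,\nabla z_0)_E=(q,Gz_0)_E$, whence $|z_0|_{1,E}\le C(\|Gz\|_{0,E}+|z_1|_{1,E})$.
\end{proof}

Every classical stabilisation, meaning one equivalent to $|z|_{1,E}^2$ on the kernel of $R$, also satisfies~\eqref{eq:plus}. The use of (D2) to obtain degree-independent constants follows~\cite{BPS}.

\section{Implementation}\label{sec:impl}

The only new local matrix is that of the chord seminorm. Fix a direction and an ordered pair of interfaces. The chords joining them project onto a polytopal subset of $\RR^{d-1}$, on which $\ell$ is affine and the end values $\hat v^\pm$ are polynomials. After splitting this set along $\ell=\delta_E$, the integrand is a polynomial divided by an affine function, and can be integrated in closed form. For $d=2$ this amounts to cutting the polygon into trapezoids, whose number is at most proportional to the number of edges. No shape-regular submesh and no local boundary value problem is needed.

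Let $\mathsf N$ be the matrix of $N_E(\cdot,\cdot)$ in the degrees of freedom, obtained from this matrix and~\eqref{eq:G}. As in~\cite{CMS}, let the columns of $\mathsf D$ hold the degrees of freedom of a basis of $\PP_k$. The projector $R$ and the local stabilisation are then represented by
\[
 \mathsf R=(\mathsf D^T\mathsf N\mathsf D)^{-1}\mathsf D^T\mathsf N,\qquad \mathsf S=(\mathsf I-\mathsf D\mathsf R)^T\mathsf N(\mathsf I-\mathsf D\mathsf R).
\]
In cases (C) and (N) the data are equivalent to the degrees of freedom, so the global matrix is invertible. In case (V) the data need not determine the vertex and edge values. The system is then still solvable, and all its solutions give the same $Pu_h$ and $Gu_h$.

\section{Conclusion}\label{sec:concl}

The chord stabilisation is bounded by the scaled $H^1$ norm and controls the consistency error, and both facts reduce to inequalities on an interval. For the conforming VEM with polynomial traces this gives $H^1$- and $L^2$-error bounds whose constants depend neither on the mesh nor on the degree. For the nonconforming VEM it gives optimal $hp$ rates under Assumption~\ref{A3}.

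By Remark~\ref{rem:sharp} the nonconforming method needs some mesh condition, but we do not claim that~\eqref{eq:theta} is the weakest one; in particular, $\theta$ is large for thin elements with long faces. The results concern the stabilisations defined here, not the Euclidean product of the degrees of freedom. We have assumed exact integration, and have not studied conditioning or carried out numerical experiments.

\end{document}
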